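\documentclass{amsproc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\DeclareMathOperator{\Chi}{\mathsf{Chi}}
\DeclareMathOperator{\paa}{\mathsf{par}}
\DeclareMathOperator{\lev}{\mathsf{lev}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\is}[2]{\langle#1,#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathscr T}
\newcommand{\EV}{\mathscr E_V}
\newcommand{\Sl}{S_{\boldsymbol\lambda}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}

\begin{document}
\title[Characterizations of subnormal weighted shifts]
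{Characterizations of unbounded subnormal weighted shifts on directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subnormality of an arbitrary densely defined weighted shift on a directed tree is characterized in two ways: by consistent systems of matrices of measures, and by trace inequalities that involve only the weights. The known sufficient condition, the existence of a consistent system of probability measures, is shown not to be necessary, either for weighted shifts or for composition operators. The directed trees on which it is necessary are described by a single forbidden subtree. So are the directed trees on which the Halmos--Bram condition is sufficient.
\end{abstract}
\maketitle

\section{Introduction}
Subnormal operators go back to Halmos \cite{Ha}. Bounded ones can be recognized by the positivity conditions of Halmos and Bram \cite{Br}, Embry \cite{Em}, Lambert \cite{La} and Agler \cite{Ag}. The last of these presupposes boundedness, and the others cease to be sufficient without it (see \cite{Co} and \cite[Section 3.2]{B1}). What survives in full generality is the theorem of Bishop \cite{Bi} and Foia\c{s} \cite{Fo}, which asks for a semispectral measure on the plane. There are also criteria for operators with invariant domain (see \cite{SS,CSS,AV}, and \cite[Section 3.1]{B1} for a discussion).

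Weighted shifts on directed trees were introduced in \cite{J1}. Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel proved in \cite[Theorem 5.2.1]{B1} that such a shift is subnormal if its basis vectors are $C^\infty$-vectors and it admits a consistent system of probability measures. The assumption on $C^\infty$-vectors was later weakened to dense definiteness, first for rootless trees and nonzero weights \cite{B2}, and then for all countable trees \cite{BD}, by means of a criterion for weighted composition operators \cite{B4}. These are sufficient conditions. The converse has been proved in special cases, notably for bounded shifts, for classical shifts and under determinacy assumptions (cf.\ \cite{B1}). The counterexamples of \cite{J2,B3,B5} concern another implication: they are non-hyponormal operators which generate Stieltjes moment sequences. As far as we know, it has not been decided whether every subnormal weighted shift admits a consistent system.

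In this paper we answer this question and replace the sufficient condition by necessary and sufficient ones. Our main result, Theorem \ref{main}, applies to every densely defined weighted shift on every directed tree. It says that subnormality is equivalent to the existence of a consistent system of measures indexed by \emph{pairs} of vertices of the same generation; the diagonal systems are those of \cite{B1}. It also says that subnormality is equivalent to a family of trace inequalities in which only the weights occur. Both statements come from Theorem \ref{gen}, which holds for all densely defined operators.

The off-diagonal measures cannot be discarded. Every countable leafless directed tree with a branching vertex other than the root carries a subnormal weighted shift which has positive weights, satisfies the $C^\infty$ assumption, and admits no consistent system of probability measures (Theorem \ref{ex}). Thus the converse of \cite[Theorem 5.2.1]{B1} is false, and so is the converse of the criterion of \cite{B2} for composition operators (Corollary \ref{comp}). The converse holds on a given tree precisely when the tree does not contain $\T_{2,1}$, the tree with two infinite branches and a trunk of length one (Theorem \ref{class}). It also holds on any tree if no vertex has two children with indeterminate moment sequences (Proposition \ref{det}).

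One may ask whether the trace inequalities can be replaced by those of Halmos and Bram. In Section \ref{sHB} we show that this is so precisely on the trees which do not contain $\T_{2,2}$.

\section{Preliminaries}
\subsection{Notation and terminology}
We put $\Z_+=\{0,1,\ldots\}$ and $\R_+=[0,\infty)$, and we agree that $1/0=\infty$ and $0\cdot\infty=0$. Unless stated otherwise, measures are Borel measures on $\R_+$, the variable is $s$, and $\sigma$ is a Borel set. The measure with density $\psi$ with respect to $\mu$ is written $\psi\mu$. A \emph{semispectral measure} is a positive operator-valued measure of total mass $I$.

The domain of an operator $S$ is $\D(S)$, and $\D^\infty(S)=\bigcap_n\D(S^n)$. A densely defined operator is \emph{subnormal} if it has a normal extension in a possibly larger Hilbert space. We write $f\otimes f=\is{\cdot}{f}f$. The positive and negative parts of a selfadjoint finite rank operator $Z$ are $Z_+$ and $Z_-$, so that $Z=Z_+-Z_-$.

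\subsection{Weighted shifts and consistent systems}\label{sWS}
Let $\T$ be a directed tree with vertex set $V$. As in \cite{J1}, $V^\circ$ is the set of vertices other than the root, $\paa(v)$ is the parent of $v\in V^\circ$, and $\Chi(u)$ is the set of children of $u$. The tree is \emph{leafless} if every vertex has a child, and a vertex is \emph{branching} if it has at least two. There is a function $\lev\colon V\to\Z$, unique up to an additive constant, such that $\lev(v)=\lev(\paa(v))+1$. Its level sets are called \emph{generations}.

For $1\le\eta\le\infty$ and $0\le\kappa\le\infty$, the tree $\T_{\eta,\kappa}$ consists of a trunk $-\kappa\to\cdots\to-1\to0$ (rootless if $\kappa=\infty$) and $\eta$ infinite branches $0\to(i,1)\to(i,2)\to\cdots$. A tree \emph{contains} $\T_{\eta,\kappa}$ if it has a subgraph isomorphic to it.

The weighted shift $\Sl$ with complex weights $\{\lambda_v\}_{v\in V^\circ}$ acts in $\ell^2(V)$, on its maximal domain, by $(\Sl f)(v)=\lambda_vf(\paa(v))$ for $v\in V^\circ$; the function $\Sl f$ vanishes at the root. Let $\{e_u\}$ be the standard basis and $\EV$ its linear span. Define $\gamma(u)=\{\gamma_n(u)\}_{n=0}^\infty$ by
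\begin{equation}\label{rec}
\gamma_0(u)=1,\qquad \gamma_{n+1}(u)=\sum_{v\in\Chi(u)}|\lambda_v|^2\gamma_n(v).
\end{equation}
We use the following facts from \cite[Propositions 2.3.1 and 5.3.1, Lemma 4.1.1]{B1}.
\begin{itemize}
\item $\Sl$ is densely defined if and only if $\gamma_1(u)<\infty$ for all $u$. In this case $\EV$ is a core and $\Sl e_u=\sum_{v\in\Chi(u)}\lambda_ve_v$.
\item $e_u\in\D^\infty(\Sl)$ if and only if all $\gamma_n(u)$ are finite. For such basis vectors, $\is{\Sl^ne_u}{\Sl^ne_v}=\delta_{u,v}\gamma_n(u)$.
\item If $\Sl$ is subnormal, its weights are nonzero and $V^\circ\ne\varnothing$, then $\T$ is leafless and countable.
\end{itemize}
In particular, if $N$ is a normal extension of $\Sl$ and $e_u,e_v\in\D^\infty(\Sl)$, then
\begin{equation}\label{orth}
\is{(N^*N)^ne_u}{e_v}=\delta_{u,v}\gamma_n(u),\quad n\in\Z_+,
\end{equation}
and so $\gamma(u)$ is a Stieltjes moment sequence.

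A \emph{consistent system} for $\Sl$ is a family $\{\mu_u\}_{u\in V}$ of probability measures such that
\begin{equation}\label{cc}
s\mu_u=\sum_{v\in\Chi(u)}|\lambda_v|^2\mu_v,\quad u\in V.
\end{equation}
In \cite{B1} this is written as $\mu_u=\sum_v|\lambda_v|^2s^{-1}\mu_v+\varepsilon_u\delta_0$ with $\varepsilon_u\ge0$. Either form forces $\mu_v(\{0\})=0$ when $\lambda_v\ne0$, so the two are equivalent. By induction, \eqref{cc} gives $\int s^n\,d\mu_u=\gamma_n(u)$.

Deleting the edges $(\paa(v),v)$ with $\lambda_v=0$ splits $\T$ into directed trees. It splits $\Sl$ into an orthogonal sum of weighted shifts with nonzero weights, which we call its \emph{components}. Clearly $\Sl$ is subnormal, or admits a consistent system, if and only if all its components have the same property. A one-vertex component has both.

\subsection{Stieltjes moment sequences}
Let $\gamma=\{\gamma_n\}_{n=0}^\infty$ be a Stieltjes moment sequence with $\gamma_0=1$. Representing measures and determinacy always refer to $\R_+$. Let $L_\gamma$ be the linear functional on $\C[s]$ with $L_\gamma(s^n)=\gamma_n$, and let $\PP_\gamma$ be the Hilbert space generated by $\C[s]$ with the semi-inner product $L_\gamma(p\bar q)$. Multiplication by $s$ on polynomials is a positive symmetric operator $A_\gamma$ in $\PP_\gamma$. Put
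\[
\tau(\gamma)=\sup\big\{2\re L_\gamma(p)-L_\gamma(s|p|^2)\colon p\in\C[s]\big\}\in(0,\infty].
\]

\begin{lem}\label{tau}
$\tau(\gamma)$ is the minimum of $\int s^{-1}\,d\mu$ over all representing measures $\mu$ of $\gamma$.
\end{lem}
\begin{proof}
Since $2\re p-s|p|^2\le s^{-1}$ on $\R_+$, each of these integrals is at least $\tau(\gamma)$. If $\tau(\gamma)<\infty$, then by its definition the sequence $\tau(\gamma),\gamma_0,\gamma_1,\ldots$ is positive definite. By \cite[Lemma 2.4.1]{B1}, this yields a representing measure with $\int s^{-1}\,d\mu\le\tau(\gamma)$.
\end{proof}

We need two classical facts. If $\gamma$ is determinate, then polynomials are dense in $L^2$ of its representing measure (cf.\ \cite[Theorem 3.8]{BT}). If $\gamma$ is indeterminate, then it has a representing measure supported in $[c,\infty)$ for some $c>0$, and its real orthonormal polynomials $p_k$ satisfy $\sum_kp_k(0)^2<\infty$ (see \cite{Si} and \cite[Section 2.1]{B3}).

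In the indeterminate case, therefore, $A_\gamma\ge c$. The Friedrichs extension of $A_\gamma$ then has a bounded, positive, injective inverse $G$, and polynomials form a core of $G^{-1/2}$. Moreover, the vector $\xi=\sum_kp_k(0)p_k\in\PP_\gamma$ satisfies $\is p\xi=p(0)$ for all $p\in\C[s]$.

\begin{lem}\label{fr}
If $\gamma$ is indeterminate, then
\begin{enumerate}
\item[(i)] $\tau(\gamma)=\is{G1}{1}$,
\item[(ii)] $\is{G1}{\xi}>0$,
\item[(iii)] $\int s^{-2}\,d\mu\ge\|G1\|^2$ for every representing measure $\mu$ of $\gamma$ such that $\int s^{-1}\,d\mu=\tau(\gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This follows from the core property and the identity
\[
2\re L_\gamma(p)-L_\gamma(s|p|^2)=\is{G1}1-\|G^{-1/2}(p-G1)\|^2.
\]

(ii) Write $p_k(0)=p_k-sq_k$ with $\deg q_k<k$. Since $G(sq_k)=q_k\perp p_k$, we get $p_k(0)\is{G1}{p_k}=\is{Gp_k}{p_k}>0$. Now sum over $k$.

(iii) We may assume that $s^{-1}\in L^2(\mu)$. Regard $\PP_\gamma$ as a subspace of $L^2(\mu)$, and let $y$ be the projection of $s^{-1}$ onto it. Then $\is y1=\is{G1}1$ by (i), and $\is y{sp}=\is1p=\is{G1}{sp}$ for $p\in\C[s]$. Hence $y=G1$, and (iii) follows.
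\end{proof}

\section{Subnormality of Densely Defined Operators}
\subsection{Radial measures and trace inequalities}
Let $S$ be a densely defined operator in a Hilbert space $\HH$, and let $\E$ be a core of $S$. Denote by $\mathfrak F(\E)$ the space of selfadjoint finite rank operators with range in $\E$. It is the real span of the operators $f\otimes f$, $f\in\E$. The formula $\Phi(Y)=S(SY)^*$ defines a linear, order preserving map on $\mathfrak F(\E)$, and $\Phi(f\otimes f)=Sf\otimes Sf$.

Condition (ii) below is a radial variant of the Bishop--Foia\c{s} condition, modelled on Embry's theorem \cite{Em}. Its proof passes through a quasinormal extension, as does the argument in \cite{B2}. Condition (iii) is suggested by \cite{Ag} and by the use of the fractions $(1+|z|^2)^{-k}$ in \cite{AV}. Condition (iv) is its dual. It involves neither unknown measures nor powers of $S$.

\begin{thm}\label{gen}
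The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is subnormal,
\item[(ii)] there is a semispectral measure $F$ on $\R_+$, acting in $\HH$, such that
\begin{equation}\label{rad}
\is{F(\sigma)Sf}{Sf}=\int_\sigma s\,\is{F(ds)f}f,\quad f\in\E,
\end{equation}
for every $\sigma$,
\item[(iii)] there are bounded positive operators $X_0=I,X_1,X_2,\ldots$ such that
\[
\is{X_{k-1}f}f=\is{X_kf}f+\is{X_kSf}{Sf},\quad f\in\E,\ k\ge1,
\]
\item[(iv)] every sequence $\{Y_k\}_{k\ge1}\subseteq\mathfrak F(\E)$ with finitely many nonzero terms satisfies
\begin{equation}\label{trace}
\tr Y_1+\sum_{k\ge1}\tr\big(Y_k+\Phi(Y_k)-Y_{k+1}\big)_-\ge0.
\end{equation}
\end{enumerate}
If $S(\E)\subseteq\E$, they are also equivalent to
\begin{enumerate}
\item[(v)] for all $n\ge1$ and $Y\in\mathfrak F(\E)$,
\begin{equation}\label{polya}
\sum_{k=0}^n\binom nk\Phi^k(Y)\ge0\quad\Longrightarrow\quad\tr Y\ge0.
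\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) Take a normal extension $N$ and compress the spectral measure of $N^*N$ to $\HH$.

(ii)$\Rightarrow$(i) Let $E$ be the minimal Naimark dilation of $F$, acting in $\K$, and put $B=\int s^{1/2}\,dE$. By \eqref{rad} and polarization, $\E\subseteq\D(B)$ and
\[
\is{E(\sigma)Bf}{E(\sigma')Bg}=\is{E(\sigma)Sf}{E(\sigma')Sg},\quad f,g\in\E.
\]
Hence $UE(\sigma)Bf=E(\sigma)Sf$ defines an isometry $U$ on the closed span $\K_1$ of the vectors $E(\sigma)Bf$. If $h\perp\K_1$ and $\sigma$ is bounded, then $BE(\sigma)h$ is orthogonal to all $E(\sigma')f$ with $f\in\E$, so it vanishes by minimality. Thus $\K_1=(\ker B)^\perp$. Taking $\sigma=\{0\}$ in \eqref{rad}, we see that $U\K_1\subseteq\K_1$.

Extend $U$ by the identity on $\ker B$. Then $U$ is an isometry on $\K$ which commutes with $E$, and $UBf=Sf$ for $f\in\E$. The operator
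\[
W=\begin{pmatrix}U&I-UU^*\\0&U^*\end{pmatrix}
\]
is unitary and commutes with $E\oplus E$. Therefore $W(B\oplus B)$ is normal. It is closed and extends $S|_\E$, so it extends $S$.

(ii)$\Rightarrow$(iii) Put $X_k=\int(1+s)^{-k}\,dF$.

(iii)$\Rightarrow$(ii) Set $X_{k,0}=X_k$ and $X_{k,m+1}=X_{k,m}-X_{k+1,m}$. Induction on $m$ gives $\is{X_{k,m+1}f}f=\is{X_{k+1,m}Sf}{Sf}$ for $f\in\E$. Since $\E$ is dense, a second induction shows that all $X_{k,m}$ are positive. By Hausdorff's theorem and polarization, $X_k=\int_{[0,1]}t^k\,dR$ for a semispectral measure $R$ on $[0,1]$. Comparing moments, we infer from (iii) that
\[
(1-t)\is{R(dt)f}f=t\,\is{R(dt)Sf}{Sf},\quad f\in\E.
\]
In particular $R(\{0\})=0$. The image of $R$ under $t\mapsto(1-t)/t$ satisfies \eqref{rad}.

In the rest of the proof we write $Z_k=Y_k+\Phi(Y_k)-Y_{k+1}$.

(iii)$\Rightarrow$(iv) We have $0\le X_k\le I$ and $\tr X_k(Y_k+\Phi(Y_k))=\tr X_{k-1}Y_k$. Hence $\tr Y_1=\sum_k\tr X_kZ_k\ge-\sum_k\tr(Z_k)_-$.

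(iv)$\Rightarrow$(iii) Consider the real space of all finitely nonzero sequences $Z=\{Z_k\}_{k\ge1}$ in $\mathfrak F(\HH)$, with the sublinear functional $q(Z)=\sum_k\tr(Z_k)_+$. On the subspace of those $Z$ which come from some $\{Y_k\}$, put $\Lambda(Z)=\tr Y_1$. By \eqref{trace}, applied to $\pm Y_k$, the functional $\Lambda$ is well defined and $\Lambda\le q$. Extend it by the Hahn--Banach theorem, keeping this bound.

The $k$th coordinate $\Lambda_k$ of the extension satisfies $0\le\Lambda_k(h\otimes h)\le\|h\|^2$. Hence $\Lambda_k(h\otimes h)=\is{X_kh}h$ for some operator $0\le X_k\le I$. Choosing $Y_k=f\otimes f$ and $Y_j=0$ for $j\ne k$, we obtain the $k$th equality in (iii).

(iv)$\Rightarrow$(v) Take $Y_k=(\mathrm{id}+\Phi)^{k-1}Y$ for $k\le n$ and $Y_k=0$ for $k>n$.

(v)$\Rightarrow$(iv) Now $Z_k\in\mathfrak F(\E)$, so $Y_k'=Y_k+\sum_{j\ge k}(Z_j)_-$ belongs to $\mathfrak F(\E)$ as well. Moreover, $(\mathrm{id}+\Phi)Y_k'-Y_{k+1}'\ge Z_k+(Z_k)_-\ge0$. Consequently $(\mathrm{id}+\Phi)^nY_1'\ge Y_{n+1}'=0$ for large $n$. Thus $\tr Y_1'\ge0$, which is \eqref{trace}.
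\end{proof}

\section{Characterizations of Subnormal Weighted Shifts}
\subsection{Consistent matrix systems}
Let $\Sl$ be densely defined. A \emph{consistent matrix system} for $\Sl$ is a family of complex measures $\mu_{u,v}$, indexed by the pairs with $\lev(u)=\lev(v)$, such that
\begin{enumerate}
\item[(M1)] on each generation, the matrix $[\mu_{u,v}(\sigma)]$ is positive semidefinite for every $\sigma$,
\item[(M2)] $\mu_{u,v}(\R_+)=\delta_{u,v}$,
\item[(M3)] for every bounded $\sigma$,
\[
\int_\sigma s\,d\mu_{u,v}=\sum_{u'\in\Chi(u)}\ \sum_{v'\in\Chi(v)}\lambda_{u'}\bar\lambda_{v'}\,\mu_{u',v'}(\sigma).
\]
\end{enumerate}
By (M1) and (M2), each matrix $[\mu_{u,v}(\sigma)]$ lies between $0$ and $I$, so the iterated series converges. A diagonal family $\mu_{u,v}=\delta_{u,v}\mu_u$ is a consistent matrix system if and only if $\{\mu_u\}$ is a consistent system. Hence the next theorem contains the criteria for weighted shifts proved in \cite{B1,B2,BD}.

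For $S=\Sl$ and $\E=\EV$, the space $\mathfrak F(\E)$ consists of the Hermitian matrices on $V\times V$ with finitely many nonzero entries. The map $\Phi$ is given by
\[
\Phi(Y)(u,v)=\lambda_u\bar\lambda_v\,Y(\paa(u),\paa(v)),\quad u,v\in V^\circ,
\]
with zeros in the row and the column of the root.

\begin{thm}\label{main}
Let $\Sl$ be a densely defined weighted shift on a directed tree. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Sl$ is subnormal,
\item[(ii)] $\Sl$ admits a consistent matrix system,
\item[(iii)] \eqref{trace} holds for every finitely nonzero sequence in $\mathfrak F(\EV)$.
\end{enumerate}
If every vertex has finitely many children, they are also equivalent to
\begin{enumerate}
\item[(iv)] \eqref{polya} holds for all $n\ge1$ and $Y\in\mathfrak F(\EV)$.
\end{enumerate}
\end{thm}
\begin{proof}
We apply Theorem \ref{gen} with $\E=\EV$. Only the equivalence of (i) and (ii) needs an argument. If $F$ satisfies \eqref{rad}, then by polarization the measures $\mu_{u,v}=\is{F(\cdot)e_u}{e_v}$ satisfy (M1)--(M3).

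Conversely, given a consistent matrix system, set $\mu_{u,v}=0$ whenever $\lev(u)\ne\lev(v)$. By (M1) and (M2), there is a semispectral measure $F$ with $\is{F(\cdot)e_u}{e_v}=\mu_{u,v}$. For bounded $\sigma$ we have
\[
\is{F(\sigma)\Sl e_u}{\Sl e_v}=\int_\sigma s\,d\mu_{u,v},\quad u,v\in V.
\]
Indeed, this is (M3) if $\lev(u)=\lev(v)$, and otherwise both sides vanish. Linearity and monotone convergence give \eqref{rad}.
\end{proof}

\begin{cor}\label{vec}
Let $A$ be a positive selfadjoint operator and let $\{h_u\}_{u\in V}\subseteq\D(A^{1/2})$. Suppose that the vectors $h_u$ of each generation are orthonormal and that $A^{1/2}h_u=\sum_{v\in\Chi(u)}\lambda_vh_v$ for all $u$. Then $\Sl$ is subnormal.
\end{cor}
\begin{proof}
We have $\gamma_1(u)=\|A^{1/2}h_u\|^2<\infty$. If $E$ is the spectral measure of $A$, then $\mu_{u,v}=\is{E(\cdot)h_u}{h_v}$ is a consistent matrix system.
\end{proof}

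\subsection{Determinacy}
In \cite[Corollary 5.2.3]{B1}, a consistent system is obtained when all the sequences $\{\gamma_{n+1}(u)\}_{n=0}^\infty$ are determinate. By \eqref{rec}, that assumption forces $\gamma(v)$ to be determinate whenever $\lambda_v\ne0$. For a subnormal shift, less is needed.

\begin{pro}\label{det}
Let $\Sl$ be subnormal with $\EV\subseteq\D^\infty(\Sl)$. Suppose that each vertex has at most one child $v$ for which $\lambda_v\ne0$ and $\gamma(v)$ is indeterminate. Then $\Sl$ admits a consistent system.
\end{pro}
\begin{proof}
Let $N$ be a normal extension, $E$ the spectral measure of $N^*N$, and $\mu_v=\is{E(\cdot)e_v}{e_v}$. If $\gamma(v)$ is determinate, then polynomials are dense in $L^2(\mu_v)$. Thus $E(\sigma)e_v$ is a limit of vectors $p(N^*N)e_v$, and by \eqref{orth} it is orthogonal to $e_w$ for $w\ne v$. Hence there are no mixed terms in the following computation:
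\[
\int_\sigma s\,d\mu_u=\|E(\sigma)Ne_u\|^2=\sum_{v\in\Chi(u)}|\lambda_v|^2\mu_v(\sigma).\qedhere
\]
\end{proof}

\section{The Role of the Underlying Directed Tree}
\subsection{Branching at the root}
We first remove the determinacy assumption from \cite[Theorem 6.2.3(i)]{B1}.

\begin{pro}\label{root}
Let $\Sl$ be a densely defined weighted shift on $\T_{\eta,0}$, $1\le\eta\le\infty$, with nonzero weights. Then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Sl$ is subnormal,
\item[(ii)] each $\gamma(i,1)$ is a Stieltjes moment sequence, and $\sum_i|\lambda_{i,1}|^2\tau(\gamma(i,1))\le1$,
\item[(iii)] $\Sl$ admits a consistent system.
\end{enumerate}
\end{pro}
\begin{proof}
(i)$\Rightarrow$(ii) Each $e_{i,1}$ is a $C^\infty$-vector, so \eqref{orth} applies to these vectors. Put $L_i=L_{\gamma(i,1)}$. Take finitely many polynomials $q_i$ and set $h=\sum_i\lambda_{i,1}q_i(N^*N)e_{i,1}$. Then
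\[
0\le\|e_0-N^*h\|^2=1-\sum_i|\lambda_{i,1}|^2\big(2\re L_i(q_i)-L_i(s|q_i|^2)\big).
\]
It remains to take suprema.

(ii)$\Rightarrow$(iii) Let $\mu_i$ attain the minimum in Lemma \ref{tau} for $\gamma(i,1)$. Put $\mu_{(i,j)}=s^{j-1}\mu_i/\gamma_{j-1}(i,1)$ and $\mu_0=\sum_i|\lambda_{i,1}|^2s^{-1}\mu_i+\varepsilon\delta_0$, where $\varepsilon\ge0$ makes $\mu_0$ a probability measure. Then \eqref{cc} holds.

(iii)$\Rightarrow$(i) Apply Theorem \ref{main}.
\end{proof}

\subsection{Branching away from the root}\label{sEx}
Friedrichs and Krein extensions of a single operator $A_\gamma$ underlie the examples in \cite{J2,B3,B5}. Here we use a selfadjoint extension of the orthogonal sum of two such operators which is not itself an orthogonal sum.

Fix an indeterminate Stieltjes moment sequence $\gamma$ with $\gamma_0=1$, for instance $\gamma_n=e^{n^2}$. Put $\gamma^{(1)}_n=\gamma_n$ and $\gamma^{(2)}_n=2^n\gamma_n$. Choose $a_1,a_2>0$ with $(a_1^2+\frac12a_2^2)\tau(\gamma)=1$. In $\HH_0=\PP_\gamma\oplus\PP_\gamma$ define
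\begin{gather*}
\bA=A_\gamma\oplus2A_\gamma,\qquad\bG=G\oplus\tfrac12G,\qquad b_1=1\oplus0,\qquad b_2=0\oplus1,\\
x=a_1b_1+a_2b_2,\qquad\zeta=a_1^{-1}\xi\oplus(-a_2^{-1}\xi),\qquad\vartheta=\|\bG x\|^2.
\end{gather*}
Then $\bG^{-1}$ is the Friedrichs extension of $\bA$, and $\is{\bA^nb_i}{b_j}=\delta_{i,j}\gamma_n^{(i)}$. By Lemma \ref{fr} and the definition of $\xi$,
\begin{equation}\label{key}
\is{\bG x}x=1,\quad\zeta\perp x,\quad\zeta\perp\operatorname{ran}\bA,\quad\is{\bG x}\zeta=\tfrac12\is{G1}\xi>0.
\end{equation}

\begin{lem}\label{gap}
\begin{enumerate}
\item[(i)] There is a positive semidefinite $2\times2$ matrix of measures $[M_{ij}]$ such that $\int s^n\,dM_{ij}=\delta_{i,j}\gamma_n^{(i)}$ for $n\in\Z_+$, the measure $\nu=\sum_{i,j}a_ia_jM_{ij}$ vanishes near $0$, and
\[
\int s^{-1}\,d\nu=1,\qquad\int s^{-2}\,d\nu<\vartheta.
\]
\item[(ii)] If $\rho_i$ represents $\gamma^{(i)}$ for $i=1,2$ and $\sum_ia_i^2\int s^{-1}\,d\rho_i\le1$, then $\sum_ia_i^2\int s^{-2}\,d\rho_i\ge\vartheta$.
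\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\Pi$ be the orthogonal projection onto $\zeta^\perp$. The operator $T=\Pi\bG|_{\zeta^\perp}$ is bounded, positive and injective. Hence $A=T^{-1}\oplus0$ is positive and selfadjoint in $\HH_0=\zeta^\perp\oplus\C\zeta$. If $q\in\D(\bA)$, then $\bA q\in\zeta^\perp$ and $T\bA q=\Pi q$. Thus $\bA\subseteq A$.

Let $E$ be the spectral measure of $A$, and put $M_{ij}=\is{E(\cdot)b_i}{b_j}$. These measures have the required moments, because $\D(\bA)$ is invariant for $\bA$. Since $x\in\zeta^\perp$, the measure $\nu=\is{E(\cdot)x}x$ is supported in $[\|T\|^{-1},\infty)$. By \eqref{key},
\[
\int s^{-1}\,d\nu=\is{Tx}x=1,\qquad
\int s^{-2}\,d\nu=\|\Pi\bG x\|^2=\vartheta-\frac{|\is{\bG x}\zeta|^2}{\|\zeta\|^2}<\vartheta.
\]

(ii) The image $\tilde\rho_2$ of $\rho_2$ under $s\mapsto s/2$ represents $\gamma$, and $\int s^{-k}\,d\rho_2=2^{-k}\int s^{-k}\,d\tilde\rho_2$. By Lemma \ref{tau} and the choice of $a_1,a_2$, the hypothesis forces $\int s^{-1}\,d\rho_1=\int s^{-1}\,d\tilde\rho_2=\tau(\gamma)$. Lemma \ref{fr}(iii) now gives
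\[
\sum_ia_i^2\int s^{-2}\,d\rho_i\ge(a_1^2+\tfrac14a_2^2)\|G1\|^2=\vartheta.\qedhere
\]
\end{proof}

\begin{thm}\label{ex}
Let $\T$ be a countable leafless directed tree with a branching vertex $\omega\in V^\circ$. Then there is a subnormal weighted shift $\Sl$ on $\T$, with positive weights and $\EV\subseteq\D^\infty(\Sl)$, which admits no consistent system.
\end{thm}
\begin{proof}
{\sc Step 1.} \emph{The weights.} Normalize $\lev(\omega)=0$. Split $\Chi(\omega)$ into two nonempty sets $V_{1,1}$ and $V_{2,1}$, and let $V_{i,m+1}$ be the set of children of the members of $V_{i,m}$. Let $V_*$ be the complement of the union of all $V_{i,m}$. Then $\omega\in V_*$, and the children of every other vertex of $V_*$ lie in $V_*$. With $M$ and $\nu$ as in Lemma \ref{gap}, put
\[
t_n=\int s^n\,d\nu\quad(n\in\Z),\qquad\alpha_{i,m}=\big(\gamma_m^{(i)}/\gamma_{m-1}^{(i)}\big)^{1/2}\quad(m\ge1).
\]
Choose positive weights so that $\sum_{v\in V_{i,1}}\lambda_v^2=a_i^2$ for $i=1,2$, and
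\[
\sum_{v\in\Chi(u)}\lambda_v^2=
\begin{cases}
\alpha_{i,m}^2&\text{if }u\in V_{i,m},\\
t_m/t_{m-1}&\text{if }u\in V_*\setminus\{\omega\},\ \lev(u)=m.
\end{cases}
\]
For $u=\paa(\omega)$ the right-hand side is $1/t_{-2}>1/\vartheta$. So we can also arrange that
\begin{equation}\label{big}
\lambda_\omega^2\vartheta>1.
\end{equation}
Note that $t_{-1}=1$ and $t_n=\sum_ia_i^2\gamma_n^{(i)}$ for $n\ge0$. Induction on $n$ in \eqref{rec} shows that $\gamma_n(u)=\gamma^{(i)}_{m-1+n}/\gamma^{(i)}_{m-1}$ for $u\in V_{i,m}$, and $\gamma_n(u)=t_{m-1+n}/t_{m-1}$ for $u\in V_*$ with $\lev(u)=m$. Hence $\EV\subseteq\D^\infty(\Sl)$.

{\sc Step 2.} \emph{$\Sl$ is subnormal.} Define $\varphi(v)=\lambda_v/a_i$ on $V_{i,1}$, and $\varphi(v)=\lambda_v\varphi(\paa(v))/\alpha_{i,m}$ on $V_{i,m+1}$. Then, for $u\in V_{i,m}$,
\begin{equation}\label{phi}
\sum_{v\in V_{i,m}}\varphi(v)^2=1,\quad
\sum_{v\in V_{i,1}}\lambda_v\varphi(v)=a_i,\quad
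\sum_{v\in\Chi(u)}\lambda_v\varphi(v)=\alpha_{i,m}\varphi(u).
\end{equation}
The measures $M^{(m)}_{ij}=(\gamma_{m-1}^{(i)}\gamma_{m-1}^{(j)})^{-1/2}s^{m-1}M_{ij}$ form a positive semidefinite matrix of total mass $I$, and
\begin{equation}\label{shift}
sM^{(m)}_{ij}=\alpha_{i,m}\alpha_{j,m}M_{ij}^{(m+1)}.
\end{equation}
For $\lev(u)=\lev(v)=m$, set
\[
\mu_{u,v}=
\begin{cases}
s^{m-1}\nu/t_{m-1}&\text{if }u=v\in V_*,\\
M_{ii}^{(m)}&\text{if }u=v\in V_{i,m},\\
\varphi(u)\varphi(v)M_{ij}^{(m)}&\text{if }u\in V_{i,m},\ v\in V_{j,m},\ i\ne j,\\
0&\text{otherwise.}
\end{cases}
\]
Condition (M2) is clear. To check (M1), take a finitely supported function $f$ on the $m$th generation. The vertices of $V_*$ contribute only nonnegative diagonal terms, so we may assume that $f$ vanishes on $V_*$ and $m\ge1$. Put $z_i=\sum_{v\in V_{i,m}}f(v)\varphi(v)$. By \eqref{phi}, $|z_i|^2\le\sum_{v\in V_{i,m}}|f(v)|^2$. Therefore
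\[
\sum_{u,v}f(u)\overline{f(v)}\mu_{u,v}(\sigma)\ge\sum_{i,j}z_i\bar z_jM^{(m)}_{ij}(\sigma)\ge0.
\]

We turn to (M3). For $u=v=\omega$, its right-hand side equals $\sum_{i,j}a_ia_jM_{ij}(\sigma)=\nu(\sigma)$ by \eqref{phi}, and $s\mu_{\omega,\omega}=\nu$. For $u=v\ne\omega$ only diagonal terms occur, and (M3) follows from the choice of weights and \eqref{shift}. For $u\in V_{i,m}$ and $v\in V_{j,m}$ with $i\ne j$, it follows from \eqref{phi} and \eqref{shift}. In all other cases both sides vanish. By Theorem \ref{main}, $\Sl$ is subnormal.

{\sc Step 3.} \emph{There is no consistent system.} Suppose that $\{\mu_u\}$ satisfies \eqref{cc}. For $v\in V_{i,1}$ the measure $\mu_v$ represents $\gamma(v)=\gamma^{(i)}$, and hence so does $\rho_i=a_i^{-2}\sum_{v\in V_{i,1}}\lambda_v^2\mu_v$. Applying \eqref{cc} at $\omega$ and at $\paa(\omega)$, we get
\[
\sum_ia_i^2\rho_i=s\mu_\omega,\qquad\lambda_\omega^2\mu_\omega\le s\mu_{\paa(\omega)}.
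\]
Thus none of $\rho_1,\rho_2,\mu_\omega$ has an atom at $0$, and
\[
\sum_ia_i^2\int s^{-1}\,d\rho_i=1,\qquad
\sum_ia_i^2\int s^{-2}\,d\rho_i=\int s^{-1}\,d\mu_\omega\le\lambda_\omega^{-2}.
\]
Lemma \ref{gap}(ii) gives $\vartheta\le\lambda_\omega^{-2}$, contrary to \eqref{big}.
\end{proof}

Taking $\T=\T_{2,1}$, we see that ``at most one'' in Proposition \ref{det} cannot be replaced by ``at most two''. This is so even if one of the two sequences is an indeterminate sequence prescribed in advance.

\begin{thm}\label{class}
For a directed tree $\T$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] every subnormal weighted shift on $\T$ admits a consistent system,
\item[(ii)] every subnormal weighted shift on $\T$ with $\EV\subseteq\D^\infty(\Sl)$ admits a consistent system,
\item[(iii)] $\T$ does not contain $\T_{2,1}$.
\end{enumerate}
If $\T$ is countable and leafless, the equivalence remains true when only nonzero weights are allowed, and {\em (iii)} means that $\T$ is isomorphic to $\Z$ or to some $\T_{\eta,0}$.
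\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii) If $\T$ contains $\T_{2,1}$, apply Theorem \ref{ex} to this subtree and let all other weights be zero. If $\T$ is countable and leafless, apply Theorem \ref{ex} to $\T$ itself.

(iii)$\Rightarrow$(i) It suffices to consider a component with more than one vertex. Its tree is countable and leafless, so by (iii) it has no branching vertex except possibly the root. Hence it is $\Z$ or $\T_{\eta,0}$. In the first case generations are singletons and Theorem \ref{main} gives a consistent system. In the second case we use Proposition \ref{root}.
\end{proof}

Let $C_\phi f=f\circ\phi$ be a composition operator in $L^2(X,w)$, where $X$ is countable, $\phi$ is surjective and $w$ is a measure with positive finite point masses. The consistency condition of \cite{B2} then asks for probability measures $P_u$ such that $w(u)\,sP_u=\sum_{\phi(v)=u}w(v)P_v$ for all $u\in X$ (cf.\ \cite{B3,B5}).

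\begin{cor}\label{comp}
There is a subnormal composition operator of this kind, with a dense set of $C^\infty$-vectors and with fibers of $\phi$ having at most two points, for which the consistency condition has no solution.
\end{cor}
\begin{proof}
Apply Theorem \ref{ex} to $\T_{2,\infty}$. Put $X=V$ and $\phi=\paa$, and define $w$ by $w(0)=1$ and $w(v)=\lambda_v^2w(\paa(v))$. The unitary map $f\mapsto w^{1/2}f$ carries $C_\phi$ to $\Sl$, and the consistency condition becomes \eqref{cc}.
\end{proof}

\subsection{The Halmos--Bram condition}\label{sHB}
In this section we write $S=\Sl$ and assume that $\EV\subseteq\D^\infty(S)$. The Halmos--Bram condition reads
\begin{equation}\label{HB}
\sum_{j,k=0}^n\is{S^jf_k}{S^kf_j}\ge0,\quad f_0,\ldots,f_n\in\EV,\ n\in\Z_+.
\end{equation}
It is necessary for subnormality, since the sum equals $\|\sum_kN^{*k}f_k\|^2$ for any normal extension $N$. It holds for $S$ if and only if it holds for all components of $S$.

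\begin{lem}\label{HBex}
There is a weighted shift on $\T_{2,2}$ with positive weights which satisfies \eqref{HB} and is not subnormal.
\end{lem}
\begin{proof}
We keep the notation of Section \ref{sEx} and put $y=\bG x+\zeta$. By \eqref{key},
\[
\is yx=1,\qquad\is y{\bG x}>\vartheta,\qquad\is y{\bA q}=\is xq\quad(q\in\D(\bA)).
\]
Define positive weights by
\[
\lambda_{i,1}=a_i,\quad\lambda_{i,j+1}^2=\gamma_j^{(i)}/\gamma_{j-1}^{(i)},\quad\lambda_0^{-2}=\is y{\bG x},\quad(\lambda_{-1}\lambda_0)^{-2}=\is{\bG y}y.
\]
Thus $\lambda_0^2\vartheta<1$. The restriction $S'$ of $S$ to $\ell^2(V\setminus\{-2\})$ is subnormal. To see this, apply Corollary \ref{vec} to $A=0\oplus\bG^{-1}$ in $\C\oplus\HH_0$ and the vectors
\[
h_{-1}=(1-\lambda_0^2\vartheta)^{1/2}\oplus\lambda_0\bG x,\quad h_0=\bG^{1/2}x,\quad h_{i,j}=(\gamma_{j-1}^{(i)})^{-1/2}A^{(j-1)/2}b_i.
\]

We verify \eqref{HB}. Normalize $\lev(0)=0$. Since different generations are orthogonal, we may assume that for some fixed $m$ each $f_k$ is supported in the generation $m+k$. If $m\ge-1$, the inequality holds because $S'$ is subnormal. If $m\le-3$, then $f_0=0$, and the sum is the corresponding sum for $S'$ and the vectors $Sf_1,Sf_2,\ldots$.

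Let $m=-2$. Identify $e_{i,1}$ with $b_i$. Then $Se_0=x$, and $\is{S^nw}{S^nw'}=\is{\bA^nw}{w'}$ for $w,w'$ in the span of $b_1,b_2$. We can write
\[
f_0=\frac{c_0e_{-2}}{\lambda_{-1}\lambda_0},\quad f_1=\frac{c_1e_{-1}}{\lambda_0},\quad f_2=c_2e_0,\quad f_k=S^{k-3}w_k\ \ (k\ge3),
\]
with $c_k\in\C$ and $w_k$ in this span. Put $p=c_1\bG x+c_2x+\sum_{k\ge3}\bA^{k-2}w_k$. The terms of \eqref{HB} with $j,k\ge1$ add up to $\is{\bG^{-1}p}p$. Further, $\sum_{j\ge1}\is{S^jf_0}{f_j}=c_0\is yp$ and $\|f_0\|^2=|c_0|^2\is{\bG y}y$. Hence the whole sum equals $\|c_0\bG^{1/2}y+\bG^{-1/2}p\|^2\ge0$.

Suppose that $S$ has a normal extension $N$. By \eqref{orth}, $J\bA^nb_i=(N^*N)^ne_{i,1}$ defines an isometry $J$ on $\HH_0$, and $Jx=Ne_0$. For $q\in\D(\bA)$,
\[
\|e_0-N^*Jq\|^2=1-2\re\is xq+\is{\bA q}q=\|\bG^{-1/2}(q-\bG x)\|^2.
\]
Since $\D(\bA)$ is a core of $\bG^{-1/2}$, $\bG$ is bounded and $N^*$ is closed, it follows that $N^*J\bG x=e_0=\lambda_0^{-1}Ne_{-1}$. Write $N=W|N|$ with a unitary $W$ commuting with $|N|$. Then
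\[
W^*J\bG x-\lambda_0^{-1}We_{-1}\in\ker|N|.
\]
But $We_{-1}=\lambda_{-1}^{-1}|N|W^2e_{-2}$ is orthogonal to $\ker|N|$. Therefore $\vartheta=\|\bG x\|^2\ge\lambda_0^{-2}$, a contradiction.
\end{proof}

\begin{thm}
For a directed tree $\T$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] every weighted shift $S$ on $\T$ with $\EV\subseteq\D^\infty(S)$ which satisfies \eqref{HB} is subnormal,
\item[(ii)] $\T$ does not contain $\T_{2,2}$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) Extend the shift of Lemma \ref{HBex} by zero weights.

(ii)$\Rightarrow$(i) Passing to a component, we may assume that the weights are nonzero and $V^\circ\ne\varnothing$. If $u$ were a leaf, then $f_0=e_{\paa(u)}$ and $f_1=ce_u$ would give $1+2\re(\bar c\lambda_u)\ge0$ for all $c\in\C$. So $\T$ is leafless.

Suppose that neither $u$ nor any of its descendants is branching. Taking $f_k=c_kS^ke_u$ and then $f_k=c_kS^{k+1}e_u$, we see that $\{\gamma_n(u)\}$ and $\{\gamma_{n+1}(u)\}$ are positive definite. Hence $\gamma(u)$ is a Stieltjes moment sequence. If $\T$ is rootless, then by (ii) it is $\Z$, and this property of all $\gamma(u)$ implies subnormality by \cite[Theorem 6.1.2]{B1}.

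Now let $\T$ have a root $r$. By (ii), only $r$ and its children can be branching. For $u\in\Chi(r)$ put
\[
\HH_u=\bigoplus_{w\in\Chi(u)}\PP_{\gamma(w)},\qquad x_u=\bigoplus_{w\in\Chi(u)}\lambda_w1,
\]
and let $A_u$ be the algebraic direct sum of the operators $A_{\gamma(w)}$. For $q=\bigoplus_w\sum_kq_{w,k}s^k\in\D(A_u)$, put $q^{[k]}=\sum_wq_{w,k}S^ke_w\in\EV$. Substituting $f_0=ce_u$ and $f_{k+1}=q^{[k]}$ into \eqref{HB}, we get
\begin{equation}\label{l1}
|c|^2+2\re\big(c\is{x_u}q\big)+\is{A_uq}q\ge0.
\end{equation}
Substituting $f_0=ce_r$, $f_1=\sum_u\beta_ue_u$ and $f_{k+2}=\sum_uq_u^{[k]}$, where the sums are finite, we get
\[
|c|^2+2\re\Big(c\sum_u\lambda_u\big(\bar\beta_u+\is{x_u}{q_u}\big)\Big)+\sum_u\|\beta_ux_u+A_uq_u\|^2\ge0.
\]
By the last inequality and the Riesz theorem, there is $y=\bigoplus_u\lambda_uy_u\in\bigoplus_u\HH_u$ such that $\|y\|\le1$, $\is{y_u}{x_u}=1$ and $\is{y_u}{A_uq}=\is{x_u}q$ for all $q\in\D(A_u)$. Thus $A_u^*y_u=x_u$, and \eqref{l1} says that the restriction of $A_u^*$ to $\D(A_u)+\C y_u$ is positive. Let $\tilde A_u$ be the Friedrichs extension of this restriction, and put $A=0\oplus\bigoplus_u\tilde A_u$ in $\C\oplus\bigoplus_u\HH_u$.

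Set $h_r=(1-\|y\|^2)^{1/2}\oplus y$ and $h_u=A^{1/2}y_u$ for $u\in\Chi(r)$. For $w\in\Chi(u)$, let $h_w$ be the polynomial $1$ in $\PP_{\gamma(w)}$. For the remaining vertices set $h_v=\lambda_v^{-1}A^{1/2}h_{\paa(v)}$. We have $\|h_u\|^2=\is{x_u}{y_u}=1$ and $A^{1/2}h_u=x_u$. Since $\sum_u|\lambda_u|^2<\infty$, also $A^{1/2}h_r=\sum_u\lambda_uh_u$. Finally, $\is{A^kh_w}{h_{w'}}=\delta_{w,w'}\gamma_k(w)$ for grandchildren $w,w'$ of $r$, so the vectors of each later generation are orthonormal. Corollary \ref{vec} completes the proof.
\end{proof}

\end{document}
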